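\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm i}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\ess}{\mathrm{ess}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The $L^2$-spectrum of the zigzag process for general potentials,\\ refreshment rates and dimensions}
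\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the zigzag process on $\R^d$ for an arbitrary positive $C^1$ target density and arbitrary continuous refreshment intensities, which may vanish. Let $\kappa_\infty$ be the limiting $L^2$ decay rate of the process killed on entering a large cube. We show that $\kappa_\infty$ determines the essential spectral radius of the semigroup and the right edge $-\kappa_\infty$ of the essential spectrum of the generator. To the right of this edge the spectrum is discrete and the spectral mapping theorem holds. To the left that theorem can fail. The exponential rate of convergence always equals the spectral gap, which is positive if and only if $\kappa_\infty>0$. In dimension one we extend the characteristic equation of Bierkens and Verduyn Lunel to multimodal targets and non-zero refreshment, and we give explicit necessary and sufficient conditions for a gap and for discrete spectrum. In every dimension, strongly log-concave targets have a gap and discrete spectrum without any refreshment. Log-concave targets need not have a gap.
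\end{abstract}

\noindent\emph{MSC2020:} 47D06, 47A10, 60J25.\\
\emph{Keywords:} zigzag process, essential spectrum, spectral mapping theorem, spectral gap, Hardy inequality.

\section{Introduction}

The zigzag process \cite{BR,BFR} is a piecewise deterministic Markov process used to sample from a density proportional to $e^{-U}$ on $\R^d$. Its position $X_t$ moves with velocity $\Theta_t\in\{-1,+1\}^d$, and the $i$-th component of the velocity changes sign at rate $(\theta_i\partial_iU(x))_++r_i(x)$. The \emph{refreshment intensities} $r_i\ge0$ do not affect the stationary measure $\mu$, and in practice they are often taken to be zero. We are interested in the spectra in $L^2(\mu)$ of the transition semigroup $P(t)$ and its generator $L$, and in what they say about convergence to equilibrium.

Convergence has been studied in several ways; see the survey \cite{Survey}. Exponential ergodicity in total variation was proved with Lyapunov functions in \cite{BR} for $d=1$ and in \cite{BRZ} for general $d$. Hypocoercivity gives explicit $L^2$ rates \cite{ADNR,LW,EGHLM}, but needs refreshment that is bounded away from zero. On the torus, the small eigenvalues at low temperature are analysed in \cite{GN,LMN}. Since $L$ is not selfadjoint, its spectral gap does not automatically give the rate of convergence; see the discussion in \cite{EL}.

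The work closest to ours is that of Bierkens and Verduyn Lunel \cite{BVL}. They take $d=1$, zero refreshment, and a unimodal $C^2$ potential with $|U'|\to\infty$ and $-C\le U''\le\delta (U')^2+C$, where $\delta<1$. They prove that $\sigma(L)$ is the zero set of an entire function $1-\psi^+\psi^-$ and that there is a spectral gap. Under a further polynomial growth condition they prove a spectral mapping theorem and identify the rate of convergence with the gap \cite[Theorems 4.4, 4.11, 4.13, 4.14]{BVL}. They leave non-zero refreshment, beyond small perturbations, for future work.

Here we drop all of these hypotheses and determine how much of the conclusion remains true. The answer is expressed through one number $\kappa_\infty\in[0,\infty]$, which depends only on $U$ and the $r_i$ near infinity. The spectrum of $L$ is discrete in the half-plane $\Re\gamma>-\kappa_\infty$, the spectral mapping theorem holds there, and $-\kappa_\infty$, if finite, lies in the essential spectrum (Theorem~\ref{thm:main}). The rate of convergence always equals the spectral gap, and the gap is positive exactly when $\kappa_\infty>0$ (Theorem~\ref{thm:decay}). As far as we know, the resulting criteria (Theorem~\ref{thm:criteria}) are the first to give an $L^2$ gap without refreshment for general non-product targets on $\R^d$, $d\ge2$.

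Our description of the essential spectrum is modelled on Persson's theorem \cite{Persson}. For related results on Markov kernels see \cite{Wu,HL}. Compactness of terms in an expansion in the number of jumps is a classical tool of transport theory \cite{Vidav}, and the smoothing effect of switching every coordinate is used in \cite{BRZ}. The additional observation here is that a path which fails to switch some coordinate can cross a given cube only once.

The paper is organized as follows. Section~\ref{sec:notation} fixes notation and assumptions, and Section~\ref{sec:semigroup} constructs the semigroup and defines $\kappa_\infty$. Section~\ref{sec:spectral} contains the results valid in every dimension. In Section~\ref{sec:1d} we take $d=1$. There we identify the eigenvalues and their multiplicities (Theorem~\ref{thm:char}) and decide explicitly when $\kappa_\infty>0$ and when $\kappa_\infty=\infty$ (Theorem~\ref{thm:threshold}). Section~\ref{sec:examples} shows that the results are sharp in two respects. For the Gumbel distribution the spectral mapping theorem fails immediately to the left of $-\kappa_\infty$. For every $p<2$ there is a convex potential of growth at least $|x|^p$ without a spectral gap. Section~\ref{sec:discussion} compares our results with earlier ones, and an appendix contains a technical lemma.

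\section{Notation and assumptions}\label{sec:notation}

Let $d\ge1$ and $E=\R^d\times\{-1,+1\}^d$. Throughout the paper we assume that
\[
U\in C^1(\R^d),\qquad e^{-U}\in L^1(\R^d),\qquad r_1,\dots,r_d:\R^d\to[0,\infty)\ \text{are continuous}.
\]
With $a_i=\frac12|\partial_iU|+r_i$, the switching intensities are
\begin{equation}\label{eq:rates}
\lambda_i(x,\theta)=(\theta_i\partial_iU(x))_++r_i(x)=a_i(x)+\tfrac12\theta_i\partial_iU(x).
\end{equation}

\subsection{Notation}

Let $\nu=e^{-U}dx$, let $\mu$ be the product of $\nu$ with counting measure, and let $\pi=\mu/\mu(E)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of the complex space $L^2(\mu)$, and $L^2_0(\mu)$ for the subspace where $\pi(f)=0$. The operator $F_i$ changes the sign of $\theta_i$ in the argument of a function, and $F=F_1\cdots F_d$. We set
\[
\cL f=\theta\cdot\nabla f+\sum_{i}\lambda_i\,(F_if-f),
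\]
with derivatives in the sense of distributions. The formal adjoint of $\cL$ in $L^2(\mu)$ is
\[
F\cL F=-\theta\cdot\nabla+\sum_i\lambda_i(x,-\theta)(F_i-1).
\]
For $R\ge0$ let $Q_R=[-R,R]^d$ and $E_R=\{(x,\theta):x\notin Q_R\}$. We write $\spr$ for the spectral radius and $\spr_\ess$ for the spectral radius modulo compact operators. An operator is \emph{positive} if it preserves non-negative functions. If $0\le A\le B$ in this sense, then $\|A\|\le\|B\|$ and $\spr A\le\spr B$. A spectrum is \emph{discrete} if it consists of isolated eigenvalues of finite algebraic multiplicity.

\subsection{Assumptions on the potential function}

The following conditions are used only in Theorem~\ref{thm:criteria}. Limits are taken as $|x|\to\infty$, and $r=\max_ir_i$.

\begin{assumption}\label{A1}
$U$ is $C^2$ outside a compact set, $\liminf|\nabla U|>0$, $\limsup\|\nabla^2U\|/|\nabla U|^2<1/d$, and $r=O(|\nabla U|^2)$.
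\end{assumption}

\begin{assumption}\label{A2}
Assumption~\ref{A1} holds, $|\nabla U|\to\infty$, and $r=o(|\nabla U|^2)$.
\end{assumption}

\begin{assumption}\label{A3}
$U$ is convex, $\liminf U(x)/|x|^2>0$, and $r=o(x\cdot\nabla U)$.
\end{assumption}

\begin{example}
Let $r$ be bounded. The potential $(1+|x|^2)^{\beta/2}$ satisfies \ref{A1} for $\beta\ge1$ and \ref{A2} for $\beta>1$. Every strongly convex $C^1$ potential satisfies \ref{A3}. No upper bound on its curvature is needed.
\end{example}

\section{The zigzag semigroup in $L^2(\mu)$}\label{sec:semigroup}

\subsection{Construction}

Each coordinate moves at unit speed and the rates are locally bounded, so the process $(X_t,\Theta_t)$ exists for all times. For $f\in C^1(E)$ the process $f(X_t,\Theta_t)-\int_0^t\cL f(X_s,\Theta_s)\,ds$ is a martingale \cite{Davis}. No growth condition on $f$ is needed, because $X$ stays in a bounded set on bounded time intervals. Put $P(t)f(z)=\E_zf(X_t,\Theta_t)$.

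Given the starting point, the probability that the switches in $[0,t]$ occur exactly at the times $s_1<\dots<s_n$, in the coordinates $i_1,\dots,i_n$, has density
\begin{equation}\label{eq:density}
\prod_{k=1}^n\lambda_{i_k}(X_{s_k},\Theta_{s_k-})\,\exp\Big(-\int_0^t\sum_i\lambda_i(X_s,\Theta_s)\,ds\Big).
\end{equation}
The next two lemmas are the $d$-dimensional form of results in \cite[Section 3.1]{BVL}.

\begin{lemma}\label{lem:semigroup}
The measure $\mu$ is invariant, $P(t)$ is a strongly continuous contraction semigroup on $L^2(\mu)$, and $P(t)^*=FP(t)F$. Its generator $L$ is the restriction of $\cL$ to
\[
\cD(L)=\{f\in L^2(\mu):\cL f\in L^2(\mu)\},
\]
and $C_c^\infty(E)$ is a core.
\end{lemma}

\begin{proof}
By \eqref{eq:rates}, the product of $e^{-U(X_0)}$ and the exponential in \eqref{eq:density} is
\[
\exp\Big(-\tfrac12U(X_0)-\tfrac12U(X_t)-\int_0^t\sum_ia_i(X_s)\,ds\Big).
\]
This is unchanged by the reversal $s\mapsto(X_{t-s},-\Theta_{t-s})$. So is the product in \eqref{eq:density}, because $\lambda_i$ depends on $\theta$ only through $\theta_i$. The reversal also preserves Lebesgue measure in $(X_0,s_1,\dots,s_n)$. Hence $\langle P(t)f,g\rangle=\langle Ff,P(t)Fg\rangle$ for $f,g\ge0$. Taking $g=1$ gives invariance, and Jensen's inequality gives contractivity. Strong continuity holds on $C_c(E)$ by dominated convergence.

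The martingale property shows that $C_c^1(E)\subset\cD(L)$ and that $L=\cL$ there. For $f\in\cD(L)$ and $\phi\in C_c^1(E)$ we get $\langle Lf,\phi\rangle=\langle f,F\cL F\phi\rangle$, so $Lf=\cL f$. Conversely, let $f,\cL f\in L^2(\mu)$. If $\xi\in C_c^\infty(\R^d)$ equals $1$ near $0$ and $\xi_n=\xi(\cdot/n)$, then $\cL(\xi_nf)=\xi_n\cL f+(\theta\cdot\nabla\xi_n)f\to\cL f$. If $f$ has compact support, its mollifications converge in the graph norm, since $\theta\cdot\nabla$ commutes with convolution and the rates are locally bounded. As $L$ is closed, the remaining claims follow.
\end{proof}

\begin{lemma}\label{lem:energy}
If $W\in C^1(E)$ is real and $f\in\cD(L)$ has compact support, then
\begin{equation}\label{eq:energy}
2\Re\langle Lf,Wf\rangle=\int|f|^2\,F\cL FW\,d\mu-\sum_i\int W\lambda_i|F_if-f|^2\,d\mu .
\end{equation}
For every $f\in\cD(L)$,
\begin{equation}\label{eq:dissipation}
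\sum_i\int a_i|F_if-f|^2\,d\mu\le-2\Re\langle Lf,f\rangle .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(E)$, integrate the identity $\cL|f|^2=2\Re(\bar f\cL f)+\sum_i\lambda_i|F_if-f|^2$ against $W\mu$. Mollification gives \eqref{eq:energy} in general. Since $|F_if-f|$ does not depend on $\theta_i$, we have $\int\lambda_i|F_if-f|^2d\mu=\int a_i|F_if-f|^2d\mu$. Now take $W=1$, and use the core and Fatou's lemma.
\end{proof}

\subsection{The killed semigroup}

Let $\tau_R=\inf\{t\ge0:X_t\in Q_R\}$ and
\[
P_R(t)f(z)=\E_z[f(X_t,\Theta_t);\ \tau_R>t].
\]
This is a positive, strongly continuous contraction semigroup on $L^2(E_R,\mu)\subset L^2(\mu)$, and it decreases as $R$ increases. We define
\begin{equation}\label{eq:kappa}
\kappa_R=-\lim_{t\to\infty}\frac1t\log\|P_R(t)\|,\qquad \kappa_\infty=\lim_{R\to\infty}\kappa_R=\sup_R\kappa_R\in[0,\infty].
\end{equation}
Because the speed is finite,
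\begin{equation}\label{eq:speed}
P(s)h=P_R(s)h\quad\text{for }0\le s\le t,\quad\text{whenever $h$ vanishes outside }E_{R+t}.
\end{equation}
For real $\gamma$ and $h\ge0$ let $G_R(\gamma)h=\int_0^\infty e^{-\gamma t}P_R(t)h\,dt$, with values in $[0,\infty]$.

\begin{lemma}\label{lem:positive}
$G_R(\gamma)$ is bounded on $L^2(E_R,\mu)$ if and only if $\gamma>-\kappa_R$. In that case $\spr G_R(\gamma)=1/(\gamma+\kappa_R)$.
\end{lemma}

\begin{proof}
For a positive strongly continuous semigroup on an $L^2$ space, the growth bound equals the spectral bound of the generator, and it belongs to the spectrum of the generator if it is finite \cite[Section VI.1]{EN}; see also \cite{Weis}. So the generator $L_R$ of $P_R$ has spectral bound $-\kappa_R$, which lies in $\sigma(L_R)$ if finite.

If $G_R(\gamma)$ is bounded, then by domination the Laplace transform of $P_R$ converges strongly on $\Re\zeta\ge\gamma$. This closed half-plane therefore lies in the resolvent set, and so $\gamma>-\kappa_R$. Conversely, if $\gamma>-\kappa_R$ then $G_R(\gamma)=(\gamma-L_R)^{-1}$, whose spectral radius is $1/\operatorname{dist}(\gamma,\sigma(L_R))=1/(\gamma+\kappa_R)$.
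\end{proof}

\section{Spectral theory of the zigzag generator}\label{sec:spectral}

We use the following facts about a strongly continuous semigroup $T(t)$ with generator $A$ \cite[Sections IV.2 and IV.3]{EN}.
\begin{itemize}
\item There is an $\omega_\ess$ such that $\spr_\ess T(t)=e^{\omega_\ess t}$ for all $t>0$. The growth bound of $T$ is the maximum of $\omega_\ess$ and the spectral bound of $A$.
\item For $w>\omega_\ess$ the set $\sigma(A)\cap\{\Re\gamma\ge w\}$ is finite, and its spectral projection has finite rank.
\item We have $e^{t\sigma(A)}\subset\sigma(T(t))$, and the point spectra satisfy $e^{t\sigma_p(A)}=\sigma_p(T(t))\setminus\{0\}$.
\end{itemize}

\subsection{The essential spectrum and the spectral mapping theorem}

\begin{theorem}\label{thm:main}
Let $t>0$.
\begin{itemize}
\item[(i)] $\spr_\ess P(t)=e^{-\kappa_\infty t}$.
\item[(ii)] For every $c<\kappa_\infty$, the set $\sigma(L)\cap\{\Re\gamma\ge-c\}$ consists of finitely many eigenvalues of finite algebraic multiplicity.
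\item[(iii)] If $\kappa_\infty<\infty$, there are unit vectors $f_n\in\cD(L)$, vanishing outside $E_n$, such that $(L+\kappa_\infty)f_n\to0$. In particular $-\kappa_\infty$ is in the essential spectrum of $L$.
\item[(iv)] $\sigma(P(t))\cap\{|\eta|>e^{-\kappa_\infty t}\}=\{e^{\gamma t}:\gamma\in\sigma(L),\ \Re\gamma>-\kappa_\infty\}$.
\end{itemize}
Thus $\sigma(L)$ is discrete if and only if $\kappa_\infty=\infty$, and then $\sigma(P(t))\setminus\{0\}=e^{t\sigma(L)}$.
\end{theorem}

\begin{proof}
\emph{Upper bound in (i).} Fix $R$ and $c<\kappa_R$. Choose $M\ge1$ with $\|P_R(s)\|\le Me^{-cs}$ for all $s$. Let $\ell=\lfloor2R\rfloor+2$ and let $n\ge\ell$ be an integer. Write $P(n)=K+B$, where $K$ is the contribution of the paths that, during $[0,n]$, both visit $Q_R$ and switch every coordinate at least once.

We claim that $K$ is compact. Its paths stay in $Q_{R+n}$, where the rates are bounded by some $\Lambda$. Fix a sequence $i_1,\dots,i_k$ in which every coordinate occurs, and select one switch for each coordinate. With the other $k-d$ switching times fixed, $X_n$ is an affine function of the $d$ selected times, with Jacobian $\pm2^d$. The other times range over a set of volume at most $n^{k-d}/(k-d)!$. By \eqref{eq:density}, $K$ has a kernel with respect to Lebesgue measure that is bounded by
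\[
\sum_{k\ge d}(d\Lambda)^k\,2^{-d}\frac{n^{k-d}}{(k-d)!}<\infty .
\]
This kernel has bounded support in both variables, so $K$ is Hilbert--Schmidt.

A path contributing to $B$ either avoids $Q_R$, or has a coordinate that moves with constant velocity. In both cases the times it spends in $Q_R$ lie in an interval of length $2R$. Such an interval meets at most $\ell$ of the intervals $[j,j+1]$, $j\in\mathbb Z$. The Markov property gives
\[
0\le B\le\sum_{k=0}^{n-\ell}P_R(1)^k\,P(\ell)\,P_R(1)^{n-\ell-k},
\]
where a zeroth power is the identity. Hence $\|B\|\le(n+1)M^2e^{-c(n-\ell)}$. Taking $n$-th roots gives $\spr_\ess P(1)\le e^{-c}$. Letting $c\uparrow\kappa_R$ and $R\to\infty$, we obtain $\omega_\ess\le-\kappa_\infty$.

This proves (ii). It also proves (iv), since spectral points of $P(t)$ of modulus greater than $\spr_\ess P(t)$ are eigenvalues.

\emph{Proof of (iii).} If (iii) fails, there are $R_0$ and $\delta>0$ such that $\|(L+\kappa_\infty)f\|\ge2\delta\|f\|$ for all $f\in\cD(L)$ vanishing outside $E_{R_0}$. Let $0<\epsilon\le\delta$ and $\gamma=-\kappa_\infty+\epsilon$. Choose $R\ge R_0$ with $\kappa_R>-\gamma$, and then $T$ so large that
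\[
e^{-\gamma T}\|P_R(T)\|\le1,\qquad\int_T^\infty e^{-\gamma s}\|P_R(s)\|\,ds\le1 .
\]
Let $h\ge0$ belong to $L^2(E_{R+T},\mu)$ and put $f=\int_0^Te^{-\gamma s}P(s)h\,ds\in\cD(L)$. By \eqref{eq:speed}, $f$ vanishes outside $E_R$ and $(\gamma-L)f=h-e^{-\gamma T}P_R(T)h$. Therefore $\delta\|f\|\le2\|h\|$, and
\[
\|G_{R+T}(\gamma)h\|\le\|G_R(\gamma)h\|\le\|f\|+\|h\|\le(1+2/\delta)\|h\|.
\]
Lemma~\ref{lem:positive} now gives $\epsilon\ge\gamma+\kappa_{R+T}\ge(1+2/\delta)^{-1}$, which is false for small $\epsilon$.

\emph{Lower bound in (i).} We may assume $\kappa_\infty<\infty$. The vectors $f_n$ of (iii) tend weakly to zero and satisfy $(P(t)-e^{-\kappa_\infty t})f_n\to0$. So $P(t)-e^{-\kappa_\infty t}$ is not a Fredholm operator.
\end{proof}

\subsection{Spectral gap}

We first rule out further eigenvalues on the imaginary axis. The proof depends on Lemma~\ref{lem:rigidity} in the appendix.

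\begin{proposition}\label{prop:axis}
If $Lf=\ii\beta f$ with $\beta\in\R$ and $f\ne0$, then $\beta=0$ and $f$ is constant.
\end{proposition}

\begin{proof}
By \eqref{eq:dissipation}, $F_if=f$ almost everywhere on $\{a_i>0\}$. The jump part of $\cL f$ therefore vanishes, and $\theta\cdot\nabla f=\ii\beta f$. This means that, for each $s$, $f(x+s\theta,\theta)=e^{\ii\beta s}f(x,\theta)$ almost everywhere. Apply Lemma~\ref{lem:rigidity}(ii) to the indicators of the sets $\{|f|>c\}$. It shows that $|f|$ is a non-zero constant.

By Lemma~\ref{lem:rigidity}(i) there is a ball on which all $a_i$ are positive. On this ball $Ff=f$, so the equations for $\theta$ and $-\theta$ give $\ii\beta f=-\ii\beta f$. Thus $\beta=0$. Finally apply Lemma~\ref{lem:rigidity}(ii) to the sets $\{\Re f>c\}$ and $\{\Im f>c\}$.
\end{proof}

The constants and $L^2_0(\mu)$ are complementary invariant subspaces. Let $L_0$ be the part of $L$ in $L^2_0(\mu)$, and define the \emph{spectral gap} by $\kappa=\inf\{-\Re\gamma:\gamma\in\sigma(L_0)\}$.

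\begin{theorem}\label{thm:decay}
We have $\kappa\le\kappa_\infty$ and
\[
\lim_{t\to\infty}\frac1t\log\|P(t)-\pi\|=-\kappa .
\]
Moreover, $\kappa>0$ if and only if $\kappa_\infty>0$. If $\kappa<\kappa_\infty$, there is a constant $C$ such that
\[
C^{-1}(1+t)^{m-1}e^{-\kappa t}\le\|P(t)-\pi\|\le C(1+t)^{m-1}e^{-\kappa t},\qquad t\ge0,
\]
where $m$ is the size of the largest Jordan block of $L_0$ on the line $\Re\gamma=-\kappa$.
\end{theorem}

\begin{proof}
If $\kappa_\infty<\infty$, the vectors $f_n-\pi(f_n)$ from Theorem~\ref{thm:main}(iii) show that $-\kappa_\infty\in\sigma(L_0)$. So $\kappa\le\kappa_\infty$. On $L_0^2(\mu)$ the semigroup still has $\omega_\ess=-\kappa_\infty$, and so its growth bound is $\max(-\kappa_\infty,-\kappa)=-\kappa$.

If $0<c<\kappa_\infty$, then $\sigma(L_0)\cap\{\Re\gamma\ge-c\}$ is a finite set of eigenvalues. By Proposition~\ref{prop:axis} none is on the imaginary axis, so $\kappa>0$.

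For the last claim take $\kappa<c<\kappa_\infty$ and split $L_0^2(\mu)$ by the finite rank spectral projection for $\{\Re\gamma\ge-c\}$. On its kernel the growth bound is at most $-c$. On its range $P(t)$ is a matrix exponential, with norm of order $(1+t)^{m-1}e^{-\kappa t}$.
\end{proof}

\subsection{Sufficient conditions}

To bound $\kappa_\infty$ from below we modify the norm, as is customary in hypocoercivity \cite{DMS}. Since only the behaviour at infinity matters, a multiplication operator is enough.

\begin{proposition}\label{prop:multiplier}
Let $v$ be a $C^1$ vector field outside a compact set, with $\sum_i|v_i|\le\frac12$. Put
\[
\Gamma_v=v\cdot\nabla U-2\sum_ia_iv_i^2-d\,\|Dv\|.
\]
Then $\kappa_\infty\ge\frac13\liminf_{|x|\to\infty}\Gamma_v(x)$.
\end{proposition}

\begin{proof}
After multiplying by a cutoff we may assume that $v\in C^1(\R^d)$. Suppose $\Gamma_v\ge c>0$ outside $Q_R$. The weight $W=1-\theta\cdot v$ takes values in $[\frac12,\frac32]$, and by \eqref{eq:rates}
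\[
F\cL FW=\theta^{\mathsf T}(Dv)\theta-v\cdot\nabla U+2\sum_ia_i\theta_iv_i .
\]
Let $f\in\cD(L)$ have compact support and vanish outside $E_R$. Symmetrizing in $\theta_i$,
\[
2\int a_i\theta_iv_i|f|^2d\mu=\int a_i\theta_iv_i\big(|f|^2-|F_if|^2\big)d\mu\le\frac12\int a_i|F_if-f|^2d\mu+2\int a_iv_i^2|f|^2d\mu .
\]
Since $W\ge\frac12$, the first term on the right is absorbed by the last sum in \eqref{eq:energy}. Hence
\[
2\Re\langle Lf,Wf\rangle\le-\int\Gamma_v|f|^2d\mu\le-\tfrac23c\,\langle f,Wf\rangle .
\]
This applies to $f=P(s)h$ when $h\in C_c^\infty(E_{R+t})$ and $s\le t$. Gronwall's lemma gives $\|P(t)h\|\le\sqrt3e^{-ct/3}\|h\|$. By density and domination,
\[
e^{-\kappa_\infty t}\le\spr P_{R+t}(t)\le\|P_{R+t}(t)\|\le\sqrt3\,e^{-ct/3}.
\]
Now let $t\to\infty$.
\end{proof}

\begin{theorem}\label{thm:criteria}
Under Assumption~\ref{A1} we have $\kappa>0$. Under Assumption~\ref{A2} or Assumption~\ref{A3} we have $\kappa_\infty=\infty$. In these two cases, therefore, $\kappa>0$, the spectrum of $L$ is discrete, and $\sigma(P(t))\setminus\{0\}=e^{t\sigma(L)}$.
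\end{theorem}

\begin{proof}
Note that $2\sum_ia_iv_i^2\le(|\nabla U|+2r)|v|^2$. First take $v=M\nabla U/|\nabla U|^2$ with $M>0$. Then $\|Dv\|=M\|\nabla^2U\|/|\nabla U|^2$, and
\[
\Gamma_v\ge M\Big(1-\frac{d\,\|\nabla^2U\|}{|\nabla U|^2}\Big)-M^2\,\frac{|\nabla U|+2r}{|\nabla U|^2}.
\]
Under \ref{A1}, a small $M$ makes $v$ admissible and gives $\liminf\Gamma_v>0$. Under \ref{A2}, both $v$ and the last term tend to zero for every $M$, so $\kappa_\infty=\infty$.

Now assume \ref{A3}. Convexity gives $x\cdot\nabla U(x)\ge U(x)-U(0)\ge c|x|^2$ for some $c>0$ and all large $|x|$. For fixed $\rho>0$, use $U(y)\ge U(x)+\nabla U(x)\cdot(y-x)$ with $y=\rho\nabla U(x)/|\nabla U(x)|$. For large $|x|$ we have $U(y)\le U(x)$, and so $\rho|\nabla U(x)|\le x\cdot\nabla U(x)$. Thus $|\nabla U|=o(x\cdot\nabla U)$. For $v=Mx/|x|^2$ we obtain
\[
\Gamma_v\ge\frac M{|x|^2}\big(x\cdot\nabla U-M(|\nabla U|+2r)-d\big)\ge\frac{Mc}2
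\]
for large $|x|$. Again $M$ is arbitrary, so $\kappa_\infty=\infty$. Theorems~\ref{thm:main} and~\ref{thm:decay} complete the proof.
\end{proof}

\section{The one-dimensional case}\label{sec:1d}

Let $d=1$. Write $f^\pm=f(\cdot,\pm1)$, $\lambda^\pm=\lambda_1(\cdot,\pm1)$ and $a=a_1=\frac12(\lambda^++\lambda^-)$. Elements of $\cD(L)$ are now locally absolutely continuous, and $\cL f=\gamma f$ is the system
\begin{equation}\label{eq:ode}
(f^+)'=(\gamma+\lambda^+)f^+-\lambda^+f^-,\qquad(f^-)'=\lambda^-f^+-(\gamma+\lambda^-)f^- .
\end{equation}
Square integrability always refers to $\mu$.

\subsection{The characteristic equation}

We follow the pattern of Weyl--Titchmarsh theory. For $\ell>0$ let $y_\ell$ be the solution of \eqref{eq:ode} with $y_\ell^+(\ell)=0$ and $y_\ell^-(\ell)=1$.

\begin{lemma}\label{lem:weyl}
Let $\Re\gamma>-\kappa_R$. The solutions of \eqref{eq:ode} that are square integrable near $+\infty$ form a one-dimensional space. It is spanned by a solution $u_\gamma$ with $u_\gamma^-(R)=1$, and $y_\ell/y_\ell^-(R)\to u_\gamma$ locally uniformly as $\ell\to\infty$. Both $u_\gamma(0)\in\C^2$ and $u_\gamma\1_{\{x\ge0\}}\in L^2(\mu)$ are holomorphic in $\gamma$.
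\end{lemma}

\begin{proof}
For $x>R$ define $u_\gamma(z)=\E_z[e^{-\gamma\tau_R};\tau_R<\infty]$ and $w_\gamma(z)=\E_z[e^{-\gamma\tau_R};\tau_R\le1]$. The function $w_\gamma$ is bounded, vanishes for $x>R+1$, and is entire in $\gamma$. By the Markov property,
\[
u_\gamma=\sum_{n\ge0}e^{-\gamma n}P_R(n)w_\gamma .
\]
The series converges in $L^2$ and is holomorphic for $\Re\gamma>-\kappa_R$.

If $f$ solves \eqref{eq:ode}, then $e^{-\gamma t}f(X_t,\Theta_t)$ is a martingale. Started from $x>R$, the process is almost surely at $(R,-1)$ at time $\tau_R$, if $\tau_R<\infty$. Optional stopping gives
\[
f=e^{-\gamma t}P_R(t)f+f^-(R)\,\E_\cdot[e^{-\gamma\tau_R};\tau_R\le t]\qquad\text{for }x>R.
\]
If $f$ is square integrable there, letting $t\to\infty$ gives $f=f^-(R)u_\gamma$. So the space has dimension at most one.

Apply the same argument to $y_\ell$, stopping also at the hitting time $\sigma_\ell$ of $\ell$, where $y_\ell(X,\Theta)=0$. The remainder is dominated by $e^{-t\Re\gamma}P_R(t)(|y_\ell|\1_{[R,\ell]})$, which tends to zero in $L^2$. Hence
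\[
y_\ell=y_\ell^-(R)\,\E_\cdot[e^{-\gamma\tau_R};\tau_R<\sigma_\ell]\qquad\text{a.e.\ on }(R,\ell).
\]
In particular $y_\ell^-(R)\ne0$. The expectation is dominated by $u_{\Re\gamma}$, and it converges to $u_\gamma$ in $L^2$, locally uniformly in $\gamma$. On the two-dimensional space of solutions, the $L^2$ norm on $(R,R+1)$ is equivalent to the supremum norm on any compact interval, again locally uniformly in $\gamma$. So $u_\gamma$ agrees almost everywhere with a solution, which we extend to $\R$, and the remaining claims follow.
\end{proof}

Let $\tilde u_\gamma$ be the corresponding solution at $-\infty$, and put
\[
\psi^+(\gamma)=\frac{u_\gamma^+(0)}{u_\gamma^-(0)},\qquad\psi^-(\gamma)=\frac{\tilde u_\gamma^-(0)}{\tilde u_\gamma^+(0)} .
\]
These ratios do not depend on $R$. For $\Re\gamma>0$ one can take $R=0$, so the denominators do not vanish there. Thus $\psi^\pm$ are meromorphic on $\Re\gamma>-\kappa_\infty$. By optional stopping, they continue the Laplace transforms of the durations of the right and left excursions from the origin.

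They can also be computed directly from the rates. Substitute $y_\ell=\exp\big(\int_x^\ell(\gamma+\lambda^-)\big)(N_\ell,D_\ell)$ in \eqref{eq:ode}. This gives the Volterra system
\[
N_\ell(x)=\int_x^\ell\lambda^+(y)\,e^{-2\int_x^y(\gamma+a)}D_\ell(y)\,dy,\qquad D_\ell(x)=1-\int_x^\ell\lambda^-(y)N_\ell(y)\,dy ,
\]
which can be solved by iteration. By Lemma~\ref{lem:weyl}, $\psi^+(\gamma)=\lim_{\ell\to\infty}N_\ell(0)/D_\ell(0)$ on the Riemann sphere. If $r=0$, $U(0)=0$ and $U'\ge0$ on $[0,\infty)$, then $D_\ell=1$ on $[0,\ell]$, and we recover the function of \cite{BVL}:
\begin{equation}\label{eq:psi}
\psi^+(\gamma)=\int_0^\infty U'(y)e^{-2\gamma y-U(y)}\,dy .
\end{equation}

\begin{theorem}\label{thm:char}
Let $d=1$ and $\Re\gamma_0>-\kappa_\infty$. Then $\gamma_0\in\sigma(L)$ if and only if
\[
\psi^+(\gamma_0)=1/\psi^-(\gamma_0)\quad\text{in }\C\cup\{\infty\}.
\]
In that case the eigenspace is spanned by $u_{\gamma_0}$. The algebraic multiplicity is the order of $\gamma_0$ as a zero of
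\[
\Delta(\gamma)=u_\gamma^-(0)\tilde u_\gamma^+(0)-u_\gamma^+(0)\tilde u_\gamma^-(0).
\]
If $\psi^\pm(\gamma_0)$ are both finite, this is its order as a zero of $Z=1-\psi^+\psi^-$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}(ii), $\gamma_0\in\sigma(L)$ if and only if $\gamma_0$ is an eigenvalue. By Lemma~\ref{lem:weyl} this happens if and only if $u_{\gamma_0}$ and $\tilde u_{\gamma_0}$ are proportional, that is, $\Delta(\gamma_0)=0$. This is the stated equation. The eigenspace is then one-dimensional, so the algebraic multiplicity is the maximal length of a Jordan chain. Write $\epsilon=\gamma-\gamma_0$.

Suppose $\Delta(\gamma)=O(\epsilon^m)$ with $m\ge1$. Then $\tilde u_\gamma(0)-c(\gamma)u_\gamma(0)=O(\epsilon^m)$ for some $c$ holomorphic near $\gamma_0$. Let $g_0,\dots,g_{m-1}$ be the first $m$ Taylor coefficients of $\tilde u_\gamma\1_{\{x<0\}}+c(\gamma)u_\gamma\1_{\{x\ge0\}}$. They are square integrable and continuous at $0$, and they satisfy $(\cL-\gamma_0)g_k=g_{k-1}$ with $g_{-1}=0$. So they form a Jordan chain.

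Conversely, let $g_0\ne0,g_1,\dots,g_{m-1}$ be a Jordan chain and put $g=\sum_k\epsilon^kg_k$. There is a polynomial $c$ with $g=c(\gamma)u_\gamma+O(\epsilon^m)$ on $[0,\infty)$. Indeed, if the Taylor coefficients of the two sides agree below order $k$, then the difference of the $k$-th coefficients is a square integrable solution of \eqref{eq:ode} at $\gamma_0$. It is a multiple of $u_{\gamma_0}$, and is removed by changing the $k$-th coefficient of $c$. Likewise $g=\tilde c(\gamma)\tilde u_\gamma+O(\epsilon^m)$ on $(-\infty,0]$. Since $g_0\ne0$, we have $c(\gamma_0)\tilde c(\gamma_0)\ne0$. Evaluating at $x=0$ gives $\Delta(\gamma)=O(\epsilon^m)$.

The last claim follows from $\Delta=u^-_\gamma(0)\tilde u_\gamma^+(0)Z$.
\end{proof}

\subsection{The value of $\kappa_\infty$}

With the convention $\sup\emptyset=0$, define
\begin{align*}
\kappa_*^+&=\sup\Big\{c\ge0:\ \sup_{x>0}\int_x^\infty e^{2cy-U(y)}dy\int_0^xe^{U(y)-2cy}dy<\infty\Big\},\\
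b^+&=\limsup_{x\to\infty}\int_x^\infty e^{-U(y)}dy\int_0^x\lambda^-(y)e^{U(y)}dy .
\end{align*}
Let $\kappa_*^-$ and $b^-$ be the same quantities for the reflected data $U(-x)$ and $r(-x)$. Put $\kappa_*=\min(\kappa_*^+,\kappa_*^-)$ and $b=\max(b^+,b^-)$.

The proof below shows that $\kappa_*>0$ exactly when the condition with $c=0$ holds on both sides. This is Muckenhoupt's criterion for $\nu$ to satisfy a Poincar\'e inequality \cite{Muck,BG}. The number $b$ measures the switches that turn the process away from the origin.

\begin{theorem}\label{thm:threshold}
Let $d=1$. Then $\kappa_\infty\le\min(\kappa_*,1/b)$, and $\kappa_\infty=\kappa_*$ if $b=0$. Moreover:
\begin{itemize}
\item[(i)] $L$ has a spectral gap if and only if $\kappa_*>0$ and $b<\infty$;
\item[(ii)] $\sigma(L)$ is discrete if and only if $\kappa_*=\infty$ and $b=0$.
\end{itemize}
\end{theorem}

\begin{proof}
The semigroup $P_R$ is the direct sum of its parts on $x>R$ and on $x<-R$, and Lemma~\ref{lem:positive} applies to each. It suffices to treat the right part, so we let $\kappa_R$, $\kappa_\infty$ and $G_R=G_R(0)$ refer to it.

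We use Hardy's inequality in the form of \cite{Muck}. For $p,q\ge0$, the squared norm of $h\mapsto p(x)\int_R^xqh\,dy$ on $L^2((R,\infty),dx)$ lies between $B$ and $4B$, where $B=\sup_{x>R}\int_x^\infty p^2\int_R^xq^2$. On $L^2((R,\infty),\nu)$ consider the positive, possibly unbounded, integral operators
\[
V_Rh(x)=\int_R^xh\,dy,\qquad V_R^*h(x)=e^{U(x)}\int_x^\infty he^{-U}dy,\qquad K_R=V_R\lambda^-V_R^* .
\]
Hardy's inequality applied to $V_R\sqrt{\lambda^-}$ gives $b_R\le\|K_R\|\le4b_R$, where
\[
b_R=\sup_{x>R}\int_x^\infty e^{-U}\int_R^x\lambda^-e^U .
\]
Since $\nu$ is finite, $b_R\downarrow b^+$ as $R\to\infty$, and $b_R<\infty$ if and only if $b^+<\infty$.

For $c\ge0$ we have $\sum_{n\ge0}c^nV_R^{n+1}h(x)=\int_R^xe^{c(x-y)}h(y)\,dy$. By Hardy's inequality, this operator is bounded exactly when $c$ satisfies the condition in the definition of $\kappa_*^+$. It dominates each term of the series. It follows that $V_R$ is bounded if and only if $\kappa_*^+>0$, and that then $\spr V_R=1/\kappa_*^+$ for every $R$.

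We claim that for $R>0$, acting on $h=(h^+,h^-)$,
\begin{equation}\label{eq:green}
G_R=T_R+\begin{pmatrix}K_R&K_R\\K_R&K_R\end{pmatrix},\qquad T_R=\begin{pmatrix}V_R^*&V_R+V_R^*\\0&V_R\end{pmatrix}.
\end{equation}
This is a half-line version of the explicit solution of the Poisson equation in \cite{BD}. To prove it, let $h\ge0$ be continuous with compact support in $x>R$, and let $f$ be the right-hand side applied to $h$. Then $w=f^+-f^-$ equals $V_R^*(h^++h^-)$, so
\[
w'-U'w=-h^+-h^-,\qquad(f^-)'=\lambda^-w+h^-,\qquad f^-(R)=0 .
\]
Hence $\cL f=-h$. Also $f$ is constant for large $x$, and therefore bounded. Optional stopping gives $f=P_R(t)f+\int_0^tP_R(s)h\,ds$.

It remains to see that $P_R(t)f\to0$. The function $\phi(z)=\mathbb P_z(\tau_R=\infty)$ on $E$ satisfies $P(t)\phi\ge\phi$, and so $P(t)\phi=\phi$ by invariance of $\mu$. It vanishes on $Q_R$, so $\phi=0$ by Proposition~\ref{prop:axis}. Thus $P_R(t)f\to0$ almost everywhere, which proves \eqref{eq:green}.

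By \eqref{eq:green} and Lemma~\ref{lem:positive}, $\kappa_R>0$ if and only if $V_R$ and $K_R$ are bounded, that is, $\kappa_*^+>0$ and $b^+<\infty$. In that case, since $K_R$ is selfadjoint, domination gives
\[
1/\kappa_R=\spr G_R\ge\max(\spr V_R,\|K_R\|)\ge\max(1/\kappa_*^+,b^+).
\]
Finally suppose $b^+=0$ and $\kappa_*^+>0$. Extend all operators by zero to $(0,\infty)$. Then $T_R\le T_0$ and $\|K_R\|\to0$. Since the spectral radius is upper semicontinuous and $T_0$ is triangular,
\[
1/\kappa_\infty=\lim_{R\to\infty}\spr G_R\le\spr T_0=\spr V_0=1/\kappa_*^+ .
\]
Statements (i) and (ii) now follow from Theorems~\ref{thm:decay} and~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:1d}
Let $d=1$.
\begin{itemize}
\item[(i)] If $U'(x)\to\pm\infty$ as $x\to\pm\infty$ and $r=O(|U'|)$, then $\kappa_\infty=\infty$. So Theorem~\ref{thm:char} describes all of $\sigma(L)$, there is a spectral gap, and $\sigma(P(t))\setminus\{0\}=e^{t\sigma(L)}$.
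\item[(ii)] If $r=0$ and $xU'(x)\ge0$ for large $|x|$, then $\kappa_\infty=\kappa_*$. In this case $L$ has a spectral gap if and only if $\nu$ satisfies a Poincar\'e inequality.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $M>2c$, and choose $x_0$ so that $U'\ge M$ and $r\le CU'$ on $[x_0,\infty)$, with $C$ independent of $M$. For $x\ge x_0$,
\[
\int_x^\infty e^{2cy-U}dy\le\frac{e^{2cx-U(x)}}{M-2c},\qquad\int_{x_0}^xe^{U-2cy}dy\le\frac{e^{U(x)-2cx}}{M-2c},\qquad\int_{x_0}^x\lambda^-e^Udy\le Ce^{U(x)} .
\]
So $\kappa_*^+=\infty$ and $b^+\le C/M$ for every $M$. The left side is symmetric.

(ii) Here $\lambda^-(x)=0$ for large $x$, and symmetrically on the left, so $b=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The Gumbel distribution}

One might hope that Theorem~\ref{thm:main}(iv) holds without the restriction $|\eta|>e^{-\kappa_\infty t}$, at least after taking closures. This is false.

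\begin{proposition}\label{prop:gumbel}
Let $d=1$, $U(x)=e^x-1-x$, $r=0$ and $t>0$. Then $\kappa_\infty=\frac12$, and $\sigma(P(t))$ contains the whole disc $\{|\eta|\le e^{-t/2}\}$. On the other hand, $e^{t\sigma(L)}$ has only finitely many points in each compact subset of $\{0<|\eta|<e^{-t/2}\}$.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:1d}(ii) gives $\kappa_\infty=\frac12$. The function $\psi^+$ in \eqref{eq:psi} is entire. Repeated integration by parts shows that
\begin{equation}\label{eq:asymp}
\psi^+(\gamma)=(2\gamma)^{-2}+O(|\gamma|^{-3})\qquad\text{as }|\Im\gamma|\to\infty,
\end{equation}
uniformly in vertical strips. So $\psi^+$ has finitely many zeros in each such strip. Fix $\gamma$ with $\Re\gamma<-\frac12$. We solve $(\gamma-\cL)f=h$, for $h\in L^2(\mu)$, on each half-line.

On $x\le0$ we have $\lambda^+=0$ and $\lambda^-=-U'\in[0,1)$. The square integrable solutions are exactly
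\begin{align*}
f^+(x)&=-\int_{-\infty}^xe^{\gamma(x-y)}h^+(y)\,dy,\\
f^-(x)&=f^-(0)e^{U(x)-\gamma x}-\int_x^0e^{U(x)-U(y)+\gamma(y-x)}(\lambda^-f^++h^-)(y)\,dy,
\end{align*}
with $f^-(0)$ arbitrary. Indeed, after conjugation by $e^{-U/2}$ both kernels are bounded by $e^{(\Re\gamma+1/2)|x-y|}$. Moreover $e^{U-\gamma x}$ is square integrable on this half-line, while $e^{\gamma x}$ is not.

On $x\ge0$ we have $\lambda^-=0$. The square integrable solutions are exactly
\begin{align*}
f^-(x)&=f^-(0)e^{-\gamma x}+\int_0^xe^{-\gamma(x-y)}h^-(y)\,dy,\\
f^+(x)&=f^-(x)-\int_x^\infty e^{U(x)-U(y)-\gamma(y-x)}(2\gamma f^--h^+-h^-)(y)\,dy .
\end{align*}
Here the conjugated kernels are bounded by $e^{|\gamma||x-y|-|x-y|^2/4}$, because $U'\ge0$ and $U''\ge1$. The remaining homogeneous solution $(e^{U+\gamma x},0)$ is not square integrable. One integration by parts shows that $f^+(0)=\psi^+(\gamma)f^-(0)$ plus a term depending only on $h$.

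If $\psi^+(\gamma)\ne0$, exactly one value of $f^-(0)$ makes $f^+$ continuous at $0$. Then $\gamma-L$ is bijective, so $\gamma\notin\sigma(L)$. This proves the last assertion.

Now take $h=0$ and $f^-(0)=1$ in the formulas above. On $x\le0$ replace $f^+=0$ by $\psi^+(\gamma)e^{\gamma x}\zeta(x)$, where $\zeta\in C_c^\infty(\R)$ and $\zeta(0)=1$. The resulting function $f_\gamma$ is continuous, lies in $\cD(L)$, and satisfies
\[
\|(L-\gamma)f_\gamma\|\le C|\psi^+(\gamma)|,\qquad\|f_\gamma\|\ge C^{-1},
\]
with $C$ depending only on $\Re\gamma$. Put $\gamma_n=\gamma+2\pi\ii n/t$. By \eqref{eq:asymp},
\[
(P(t)-e^{\gamma t})f_{\gamma_n}=\int_0^te^{\gamma_n(t-s)}P(s)(L-\gamma_n)f_{\gamma_n}\,ds\to0 .
\]
Hence $e^{\gamma t}\in\sigma(P(t))$ whenever $\Re\gamma<-\frac12$. Since $\sigma(P(t))$ is closed, it contains the disc.
\end{proof}

\subsection{A log-concave distribution without a spectral gap}

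The exponent $2$ in Assumption~\ref{A3} cannot be lowered. The mechanism is the diffusive behaviour of the process in a narrow valley, which is known from scaling limits; see \cite{Survey}.

\begin{proposition}\label{prop:convex}
For every $p\in(1,2)$ there is a smooth convex $U$ on $\R^2$, with $\liminf U(x)/|x|^p>0$, such that $\kappa=\kappa_\infty=0$ for every choice of refreshment intensities.
\end{proposition}

\begin{proof}
For real $\phi\in C_c^1(\R^2)$ put $\mathcal E(\phi)=\sum_i\int|\partial_i\phi|^2(1+a_i)^{-1}d\mu$ and $f_t=P(t)\phi$. Since $L^*\phi=-\theta\cdot\nabla\phi$,
\[
\frac d{dt}\langle f_t,\phi\rangle=-\frac12\sum_i\langle f_t-F_if_t,\theta_i\partial_i\phi\rangle .
\]
By \eqref{eq:dissipation}, the integral over $[0,t]$ of $\sum_i\int(1+a_i)|f-F_if|^2d\mu$ is at most $(1+8t)\|\phi\|^2$. The Cauchy--Schwarz inequality then gives
\[
\langle P(t)\phi,\phi\rangle\ge\|\phi\|^2-\tfrac12\sqrt{t(1+8t)}\,\|\phi\|\,\mathcal E(\phi)^{1/2}.
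\]
So it suffices to find functions $\phi_k$ whose supports escape to infinity and for which $\mathcal E(\phi_k)/\|\phi_k\|^2\to0$. By \eqref{eq:speed} we then have $\|P_R(t)\|=1$ for all $R$ and $t$.

Let $\alpha=1-1/p<\frac12$ and choose $\beta\in(2\alpha,1)$. With $s=x_1+x_2$ and $y=x_1-x_2$, define
\[
U=\log\sum_{j\in\{1,2,4,8,\dots\}}e^{-j}\cosh(j^\alpha s)\cosh(j^\beta y).
\]
This is the logarithm of a sum of exponentials of affine functions, so it is convex, and it is smooth. A single term with $j$ a small multiple of $|x|^p$ shows that $\liminf U/|x|^p>0$.

Let $k$ be a large power of $2$ and put $s_k=k^{1-\alpha}/\alpha$. The function $j\mapsto j^\alpha s_k-j$ is maximal at $j=k$. At any other power of $2$ it is smaller by at least $c\max(j,k)$, where $c=c(\alpha)>0$. On the square $|s-s_k|\le1$, $|y|\le1$, the logarithms of the terms $j$ and $k$ differ from these values by $O(\max(j,k)^\beta)$. Hence the term $j=k$ dominates the sum of the others by an exponentially large factor, also after one differentiation. On this square, in the $C^1$ norm,
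\[
U=\text{const}_k+k^\alpha(s-s_k)+\log\cosh(k^\beta y)+o(1).
\]
In particular $2a_i\ge|k^\beta\tanh(k^\beta y)\pm k^\alpha|-o(1)$, with one sign for each $i$.

Take $\phi_k=\zeta(k^\alpha(s-s_k))\zeta(y)$, where $\zeta\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. Then $|\nabla\phi_k|\le Ck^\alpha$. In the variables $\sigma=k^\alpha(s-s_k)$ and $\tau=\tanh(k^\beta y)$, the measure $\nu$ on the support of $\phi_k$ is comparable to a multiple of $d\sigma\,d\tau/\sqrt{1-\tau^2}$. Therefore
\[
\frac{\mathcal E(\phi_k)}{\|\phi_k\|^2}\le Ck^{2\alpha}\int_{-1}^1\frac{d\tau}{\sqrt{1-\tau^2}\,(1+|k^\beta\tau-k^\alpha|)}=O(k^{2\alpha-\beta}\log k)\to0 .\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison to the unimodal theory}

Corollary~\ref{cor:1d}(i) covers the setting of \cite{BVL} without unimodality, without any condition on $U''$, without the polynomial growth condition, and with refreshment. Theorem~\ref{thm:threshold}(ii) gives the exact range in which the spectrum is discrete.

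The decay estimate in \cite[Theorem 4.14]{BVL} is stated without the factor $(1+t)^{m-1}$, but the argument given there identifies only the exponential rate. By Theorems~\ref{thm:decay} and~\ref{thm:char}, the factor can be dropped precisely when the zeros of $Z$ on the line $\Re\gamma=-\kappa$ are simple.

\subsection{Comparison to exponential ergodicity}

In \cite[Theorem 2]{BRZ}, exponential convergence in total variation is proved for $C^3$ potentials with a nondegenerate local minimum, under the conditions $\max(1,\|\nabla^2U\|)=o(|\nabla U|)$ and $|\nabla U|=o(U)$ and with bounded refreshment. For refreshment depending only on the position, these hypotheses imply Assumption~\ref{A2}.

Proposition~\ref{prop:axis} shows that the stationary process is ergodic for every $C^1$ potential with $e^{-U}\in L^1$. This is a weaker conclusion than the convergence from every starting point in \cite[Theorem 1]{BRZ}, but it needs no growth or nondegeneracy condition. Example~3 of \cite{BRZ} shows that the stronger conclusion fails in this generality. Example~1 there shows that $C^1$ cannot be relaxed to Lipschitz.

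\subsection{Comparison to hypocoercivity}

The results of \cite{ADNR,LW,EGHLM} need positive refreshment, but they give explicit rates, which ours do not. We have no explicit lower bound on $\kappa$, since it also depends on finitely many eigenvalues that are sensitive to $U$ on a compact set. For $d\ge2$ our explicit conditions for $\kappa_\infty>0$ are only sufficient. Proposition~\ref{prop:convex} shows that a Poincar\'e inequality, which every log-concave measure satisfies, is not enough there, whatever the refreshment.

\appendix
\section{A technical lemma}

\begin{lemma}\label{lem:rigidity}
Let $\Omega_i=\{x:\partial_iU(x)\ne0\}$.
\begin{itemize}
\item[(i)] $\Omega_1\cap\dots\cap\Omega_d\ne\emptyset$.
\item[(ii)] Let $f:E\to\{0,1\}$ be measurable. Suppose that $\theta\cdot\nabla f=0$, and that $F_if=f$ almost everywhere on $\Omega_i$ for each $i$. Then $f$ is constant almost everywhere.
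\end{itemize}
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,d\}$ write $\Omega_I=\bigcap_{i\in I}\Omega_i$, with $\Omega_\emptyset=\R^d$. Let $J$ be the complement of $I$, and let $\R^I,\R^J$ be the coordinate subspaces. An \emph{$I$-cutoff} is a function
\[
\chi=\eta\big(U,(\partial_iU)_{i\in I}\big),\qquad\eta\in C_c\big(\R\times(\R\setminus\{0\})^I\big).
\]
Its closed support lies in $\Omega_I$. Also $\chi\in L^1(dx)$, because $U$ is bounded on the support and $e^{-U}$ is integrable. At every point of $\Omega_I$ some $I$-cutoff is non-zero.

\emph{Claim.} Let $S\subset\R^d$ be closed and non-empty, and let $I$ be maximal with $S\cap\Omega_I\ne\emptyset$. Suppose that, inside $\Omega_I$, the set $S$ is locally invariant under translations in $\R^I$. Then every $I$-cutoff is constant on each segment in $S\cap\Omega_I$ that is parallel to $\R^J$.

\emph{Proof of claim.} By maximality, $\partial_jU=0$ on $S\cap\Omega_I$ for $j\in J$. If $[x,x']$ is such a segment, then so is $[x+y,x'+y]$ for all small $y\in\R^I$. Hence $U(x+y)=U(x'+y)$. Evaluating and differentiating at $y=0$ proves the claim.

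(i) Take $S=\R^d$. If $J$ contained an index $j$, every $I$-cutoff would be locally constant, hence constant, on each line in the $j$-th coordinate direction. Being integrable and continuous, it would vanish. This contradicts $\Omega_I\ne\emptyset$, so $J=\emptyset$.

(ii) Write $f_\theta=f(\cdot,\theta)$, and let $S$ be the union of the essential supports of the differences $f_\theta-f_{\theta'}$. If $S=\emptyset$, then $f$ does not depend on $\theta$, so $\nabla f=0$ and we are done. Suppose $S\ne\emptyset$, and let $I$ be maximal with $S\cap\Omega_I\ne\emptyset$.

On $\Omega_I$ the function $f$ does not depend on $\theta_i$ for $i\in I$. Subtracting the transport equations for two velocities that differ only in $\theta_i$ gives $\partial_if_\theta=0$ there. So the claim applies to $S$. Moreover $\theta_J\cdot\nabla f_\theta=0$ on $\Omega_I$, where $\theta_J$ is the projection of $\theta$ on $\R^J$.

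Choose $\theta,\theta'$ differing in exactly one coordinate, such that $q=f_\theta-f_{\theta'}$ is not almost everywhere zero on $\Omega_I$. That coordinate lies in $J$. Put $e=\theta_J$ and $e'=\theta'_J$. We show that every $I$-cutoff satisfies
\begin{equation}\label{eq:wave}
(e\cdot\nabla)(e'\cdot\nabla)(\chi q)=0\qquad\text{in the sense of distributions on }\R^d .
\end{equation}
It is enough to check this locally in $\Omega_I$. If $|J|=1$, then $q$ is locally constant in $\Omega_I$. Where it is non-zero, the claim gives $e\cdot\nabla\chi=0$, and \eqref{eq:wave} follows.

If $|J|\ge2$, then $e$ and $e'$ are linearly independent. Use linear coordinates $(u,w,y)$ with $\partial_u=e'\cdot\nabla$ and $\partial_w=e\cdot\nabla$. Work in a box $A\times B\times Y\subset\Omega_I$, where $A$ and $B$ are compact intervals. In this box $f_\theta=g(u,y)$ and $f_{\theta'}=h(w,y)$ almost everywhere.

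Fix $y$. For $k=0,1$ let $A_k\subset A$ and $B_k\subset B$ be the essential supports of the indicators of $\{g(\cdot,y)=k\}$ and $\{h(\cdot,y)=k\}$. These sets are closed, and $A_0\cup A_1=A$, $B_0\cup B_1=B$. The essential support of $g(u,y)-h(w,y)$ is
\[
T=(A_1\times B_0)\cup(A_0\times B_1).
\]
By Fubini's theorem, $T\times\{y\}\subset S$ for almost every $y$. For such $y$, the claim shows that $\chi$ is constant on horizontal and vertical segments in $T$. There are two cases.
\begin{itemize}
\item One of the four sets is empty, say $B_1$. Then $T=A_1\times B$, and $\chi q$ is a function of $u$ alone. The other three possibilities are symmetric.
\item All four sets are non-empty. By connectedness, $A_0\cap A_1$ and $B_0\cap B_1$ are non-empty, and $T$ contains the grid $((A_0\cap A_1)\times B)\cup(A\times(B_0\cap B_1))$. The function $\chi$ is constant on this grid. A point of $A_1\times B_0$ is joined to the grid inside $T$ by moving $u$ to the nearest point of $A_0$, and similarly for $A_0\times B_1$. So $\chi$ is constant on $T$, and $\chi q$ is a multiple of $g-h$.
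\end{itemize}
In both cases $\partial_u\partial_w(\chi q)=0$ on the slice. Integrating over $y$ proves \eqref{eq:wave}.

Since $\chi q\in L^1(dx)$, its Fourier transform is continuous. By \eqref{eq:wave} it vanishes outside the hyperplanes $e^\perp$ and $e'^\perp$, hence everywhere. Thus $\chi q=0$ for every $I$-cutoff, and $q=0$ almost everywhere on $\Omega_I$. This is a contradiction.
\end{proof}

\end{document}
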